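\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}

\begin{document}

\title[Kakeya motions of punctured circles and segments]{A short construction of continuous Kakeya motions for punctured circles and segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of two theorems of Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt. A circle punctured at two antipodal points can be carried between any two positions within arbitrarily small area. A segment can be moved so that one of its points visits all but an arbitrarily small part of a given bounded set, while its other points stay in a set of arbitrarily small area. Both follow by iterating one explicit zigzag and summing a telescoping series. We also recover their results on punctured lines and on subsets of great circles.
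\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main results}
Besicovitch \cite{Be} solved the Kakeya needle problem by showing that there are plane sets of arbitrarily small area inside which a unit segment can be turned around. One can ask the same about other shapes. In the terminology of Cs\"ornyei, H\'era and Laczkovich \cite{CHL}, a set has the \emph{strong Kakeya property} if it can be carried from any position to any other by continuous rigid motions that sweep as little area as we please.

The question for circular arcs goes back to Cunningham \cite{Cu}. H\'era and Laczkovich \cite{HL} settled it for short arcs, and Chang and Cs\"ornyei \cite{CC} for a circle from which neighborhoods of two antipodal points are deleted. Recently Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{JKKMS} shrank these neighborhoods to points. The four results below are theirs; our contribution is a simpler proof.

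\begin{theorem}\label{t:circle}
Let $E$ be a circle in the plane and let $p,p^*\in E$ be antipodal. Then $E\sm\{p,p^*\}$ has the strong Kakeya property.
\end{theorem}

Cunningham's bird theorem \cite{Cu} says that a short middle piece of a segment can be made to pass over a given bounded set while the two remaining pieces sweep little area. In the next result the middle piece is a point.

\begin{theorem}\label{t:bird}
Given a line segment $E$, a point $q\in E$, a bounded set $S\su\R^2$ and $\eps>0$, there is a continuous rigid motion of $E$ for which both the set swept by $E\sm\{q\}$ and the part of $S$ not visited by $q$ have area less than $\eps$.
\end{theorem}

There are also versions for whole lines and for the sphere.

\begin{theorem}\label{t:line}
Let $\ell\su\R^2$ be a line and $p\in\ell$. If area is replaced by any finite, absolutely continuous Borel measure on $\R^2$, then $\ell\sm\{p\}$ has the strong Kakeya property.
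\end{theorem}

\begin{corollary}\label{c:sphere}
Let $E$ be a great circle. The subsets of $E$ with the strong Kakeya property on the sphere are exactly those that omit some pair of antipodal points of $E$.
\end{corollary}

\subsection{About the proof and the structure of the note}
The proof in \cite{JKKMS} rests on three nested iterations. Chang and Cs\"ornyei iterate a zigzag to build a Venetian blind with a good and a bad part, and then iterate such blinds until the bad parts are negligible. Their theorem is applied in \cite{JKKMS} infinitely many times, and the limiting puncture is made continuous by a reparametrization with the Cantor function. Theorem~\ref{t:bird} requires in addition Cunningham's bird theorem and a theorem of Federer on stable values.

We use none of these theorems, and we iterate only once. The moving curve carries a \emph{gap}, whose points we do not yet pay for, and it always moves tangentially to itself at one end of the gap. Shorten the gap by $2h$, either from the left or from the right. A motion is the sum of two motions, each tangential at one of the two new ends, so it can be replaced by a fine zigzag of these. Both kinds of pieces make the same progress, and there are no bad pieces. The newly exposed parts of the curve sweep area $O(h^2)$ per unit length of the zigzag. If the gaps shrink like $1/N,1/(N+1),\dots$, these costs add up to $O(1/N)$. The midpoint of the gap moves continuously at every stage and converges uniformly, so the puncture is automatically continuous. The covering statement in Theorem~\ref{t:bird} then comes from the intermediate value theorem.

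Several ideas are borrowed. The construction is a form of the classical Venetian blind method; see Davies \cite{Da}, Talagrand \cite{Ta} and Falconer \cite{Fa}. Coding lines by points is classical as well. The closest earlier construction is that of \cite{CC}, where intervals of directions are already attached to the pieces of a zigzag, and Lemmas~\ref{l:tangent} and~\ref{l:nbhd} are elementary versions of the two key ideas of that paper. From \cite{JKKMS} we take the plan of nesting the gaps down to a continuously moving puncture and sliding the curve along with it. We also follow that paper, which here builds on \cite{Cu}, in passing to finite measures and to the sphere. What we add is the symmetric splitting rule with its length estimate, and the direct deduction of Theorem~\ref{t:bird}.

Section~\ref{s:prel} contains notation and three simple lemmas. The construction is in Section~\ref{s:construction}, and the four results are deduced from it in Section~\ref{s:main}.

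\subsection{AI declaration}
This note, including its proofs, was produced by an AI model.

\section{Preliminaries}\label{s:prel}

We identify $\R^2$ with $\C$. For a subset $X$ of the plane or the sphere, $|X|$ is its outer area. A \emph{motion} is a continuous family $P(t)$ of orientation-preserving isometries, indexed by a compact interval, and $P[E]=\bigcup_t P(t)(E)$ is the set swept by $E$. Thus $E$ has the strong Kakeya property if, for every $\eps>0$, any two orientation-preserving isometries $\rho_0,\rho_1$ are joined by a motion with $|P[E]|<\eps$. A subset of a line or circle can \emph{slide} along that line or circle, and in doing so it sweeps a null set.

The following notation lets us treat circles and lines together.

\begin{notation}
Let $J=[-r,r]$, where $r=\pi/2$ in the \emph{circular case} and $0<r<\pi/2$ in the \emph{linear case}. For $A\su\C\times J$ put
\[
\Phi(A)=
\begin{cases}
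\{z\pm ie^{is} : (z,s)\in A\} & \text{in the circular case},\\
\{(\tan s,\ a\tan s-b) : (a+ib,s)\in A\} & \text{in the linear case}.
\end{cases}
\]
\end{notation}

So $z=a+ib$ selects a curve and $s$ selects an antipodal pair or a point on it. The curve $\Phi(\{z\}\times J)$ is the unit circle with center $z$, or the part of the line $y=ax-b$ with $|x|\le\tan r$. In both cases it is a null set.

Moving $z$ parallel to $e^{i\alpha}$ translates the circle along its tangent at $s=\alpha$, or turns the line about its point with $s=\alpha$. Nearby points therefore sweep little area.

\begin{lemma}\label{l:tangent}
There is a constant $c$, depending only on $r$, with the following property. If $I\su J$ is a closed interval of length $d$, and $\sigma\su\C$ is a closed segment of length $\lambda$ parallel to $e^{i\alpha}$ for some $\alpha\in I$, then $|\Phi(\sigma\times I)|\le c\lambda d^2$.
\end{lemma}

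\begin{proof}
Parametrize $\sigma$ as $z_0+ue^{i\alpha}$, $0\le u\le\lambda$. In the circular case $\Phi(\sigma\times I)$ is the union of the images of $[0,\lambda]\times I$ under two smooth maps of $(u,s)$, each with Jacobian of absolute value $|\sin(s-\alpha)|$. In the linear case there is one map, and the absolute value of its Jacobian is $|\sin(s-\alpha)|/\cos^3 s$. Since $|\sin(s-\alpha)|\le d$ on $I$, we can take $c=2$ and $c=1/\cos^3 r$, respectively.
\end{proof}

For $K\su\C\times J$ write $K(\delta)=\{(z+v,s) : (z,s)\in K,\ |v|\le\delta\}$.

\begin{lemma}\label{l:nbhd}
If $K\su\C\times J$ is compact, then $|\Phi(K(\delta))|\to|\Phi(K)|$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The sets $\Phi(K(\delta))$ are compact and decrease to $\Phi(K)$.
\end{proof}

The last lemma controls the length of our zigzags.

\begin{lemma}\label{l:split}
Let $0<\beta<\gamma\le\pi/2$ and $\theta\in\R$. A vector $w$ parallel to $e^{i(\theta+\gamma)}$ or to $e^{i(\theta-\gamma)}$ can be written as $w=w_++w_-$, with $w_\pm$ parallel to $e^{i(\theta\pm\beta)}$ and
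\[
|w_+|+|w_-|\le\frac{\gamma}{\beta}\,|w|.
\]
\end{lemma}

\begin{proof}
By symmetry and scaling, assume that $\theta=0$ and $w=e^{i\gamma}$. Then $w=ue^{i\beta}+ve^{-i\beta}$, where the real numbers $u,v$ are given by
\[
u+v=\frac{\cos\gamma}{\cos\beta}\in[0,1],
\qquad
u-v=\frac{\sin\gamma}{\sin\beta}\in\Big[1,\frac\gamma\beta\Big].
\]
The last bound holds because $(\sin x)/x$ decreases on $(0,\pi/2]$. Now use $|u|+|v|=\max(|u+v|,|u-v|)$.
\end{proof}

\section{Construction}\label{s:construction}

\begin{definition}
Let $0<\gamma\le r$. A \emph{$\gamma$-zigzag} is a continuous map $(z,\theta):[0,1]\to\C\times\R$ whose \emph{gaps}
\[
G(t)=[\theta(t)-\gamma,\ \theta(t)+\gamma]
\]
lie in $J$, and which consists of finitely many linear pieces of two kinds:
\begin{itemize}
\item \emph{pauses}, on which $z$ is constant (while $\theta$ may change);
\item \emph{steps}, on which $\theta$ is constant and $z$ moves parallel to $e^{i\alpha}$, where $\alpha$ is one of the two endpoints of the gap.
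\end{itemize}
Its \emph{length} is the length of the polygonal path $z$.
\end{definition}

First we show how to make the gaps a little shorter.

\begin{lemma}\label{l:refine}
Let $(z,\theta)$ be a $\gamma$-zigzag with gaps $G(t)$ and length $L$, and let $0<h<\gamma/2$ and $\eta>0$. Then there are a $(\gamma-h)$-zigzag $(z',\theta')$ with the same endpoints, with gaps $G'(t)$ and length $L'$, and a compact set $K\su\C\times J$, such that
\begin{enumerate}[(a)]
\item $|z'(t)-z(t)|\le\eta$ and $|\theta'(t)-\theta(t)|\le h$ for all $t$;
\item $L'\le\dfrac{\gamma}{\gamma-2h}\,L$;
\item $(z'(t),s)\in K$ whenever $s\in G(t)\sm G'(t)$;
\item $|\Phi(K)|\le4ch^2L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\gamma-2h$. Leave the pauses unchanged. Consider a step, with displacement $w$ and constant second coordinate $\theta$, and write $w=w_++w_-$ as in Lemma~\ref{l:split}. Divide its time interval into $n$ equal parts. In each part let $(z',\theta')$ run through five linear pieces:
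\begin{itemize}
\item change $\theta'$ from $\theta$ to $\theta-h$, then move $z'$ by $w_+/n$;
\item change $\theta'$ to $\theta+h$, then move $z'$ by $w_-/n$;
\item change $\theta'$ back to $\theta$.
\end{itemize}
The old and new maps agree at the division points, and $|z'-z|\le2(|w_+|+|w_-|)/n$ between them. So (a) holds for large $n$, and it implies $G'(t)\su G(t)\su J$. Lemma~\ref{l:split} gives (b). While $z'$ moves, the situation is as follows.
\[
\begin{array}{c|c|c|c}
\text{displacement} & \text{direction }\alpha & G' & G\sm G'\\ \hline
w_+/n & \theta+\beta & [\theta-\gamma,\ \theta+\beta] & (\theta+\beta,\ \theta+\gamma]\\
w_-/n & \theta-\beta & [\theta-\beta,\ \theta+\gamma] & [\theta-\gamma,\ \theta-\beta)
\end{array}
\]
In both rows $\alpha$ is an endpoint of $G'$, so $(z',\theta')$ is a $(\gamma-h)$-zigzag. In both rows $\alpha$ also belongs to the closure $I$ of $G\sm G'$, an interval of length $2h$.

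For each step of the new zigzag take the set $\sigma\times I$, where $\sigma$ is the segment traced by $z'$. For each of its pauses take the set $\{z'\}\times J$. The union $K$ of these finitely many sets is compact and satisfies (c). The pauses contribute null sets to $\Phi(K)$. By Lemma~\ref{l:tangent}, the steps together contribute area at most $c(2h)^2L'$. This proves (d).
\end{proof}

Repeating this, we shrink the gaps to points.

\begin{proposition}\label{p:main}
Let $\eps>0$ and $\zeta_0,\zeta_1\in\C$. In the circular case assume that $\zeta_1-\zeta_0\in i\R$. Then there are continuous maps $z:[0,1]\to\C$ and $\theta:[0,1]\to J$, with $z(0)=\zeta_0$ and $z(1)=\zeta_1$, such that the set
\[
A=\{(z(t),s) : t\in[0,1],\ s\in J,\ s\ne\theta(t)\}
\]
satisfies $|\Phi(A)|<\eps$.
\end{proposition}

\begin{proof}
In both cases $\zeta_1-\zeta_0$ is a real linear combination of $e^{ir}$ and $e^{-ir}$. So there is an $r$-zigzag from $(\zeta_0,0)$ to $(\zeta_1,0)$ with at most two steps and with all gaps equal to $J$. Let $L$ be its length. Fix an integer $N\ge2$, call this zigzag $(z_N,\theta_N)$, and for $k\ge N$ put
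\[
\gamma_k=\frac{Nr}{k},
\qquad
h_k=\gamma_k-\gamma_{k+1}=\frac{Nr}{k(k+1)}<\frac{\gamma_k}{2}.
\]

Let $\eta_N=1$. Given the $\gamma_k$-zigzag $(z_k,\theta_k)$ and $\eta_k>0$, apply Lemma~\ref{l:refine} with $h=h_k$ and $\eta=\eta_k$. We get a $\gamma_{k+1}$-zigzag $(z_{k+1},\theta_{k+1})$, of length $L_{k+1}$ say, and a compact set $K_k$. Then use Lemma~\ref{l:nbhd} to choose $0<\eta_{k+1}\le\eta_k/2$ with
\begin{equation}\label{e:nbhd}
|\Phi(K_k(2\eta_{k+1}))|\le|\Phi(K_k)|+2^{-k}.
\end{equation}

Since $\gamma_k/(\gamma_k-2h_k)=(k+1)/(k-1)$, part (b) of Lemma~\ref{l:refine} gives
\[
L_{k+1}\le L\prod_{j=N}^{k}\frac{j+1}{j-1}=L\,\frac{k(k+1)}{N(N-1)},
\qquad\text{that is,}\qquad
h_kL_{k+1}\le\frac{Lr}{N-1}.
\]
As $\sum_{k\ge N}h_k=r$, part (d) now gives
\begin{equation}\label{e:sum}
\sum_{k\ge N}|\Phi(K_k)|\le4c\sum_{k\ge N}h_k^2L_{k+1}\le\frac{4cLr^2}{N-1}.
\end{equation}

By part (a), the maps $(z_k,\theta_k)$ converge uniformly to a continuous map $(z,\theta)$ with the same endpoints, and
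\[
|z(t)-z_{k+1}(t)|\le2\eta_{k+1}\qquad\text{for all $t$ and all $k\ge N$}.
\]
Let $t\in[0,1]$ and $s\in J\sm\{\theta(t)\}$. The gap $G_k(t)$ of the $k$th zigzag contains $s$ for $k=N$. It does not contain $s$ for large $k$, because $\theta_k(t)\to\theta(t)$ and $\gamma_k\to0$. Hence $s\in G_k(t)\sm G_{k+1}(t)$ for some $k$. By part (c) we have $(z_{k+1}(t),s)\in K_k$, and so $(z(t),s)\in K_k(2\eta_{k+1})$.

Thus the sets $K_k(2\eta_{k+1})$ cover $A$, and \eqref{e:nbhd} and \eqref{e:sum} yield
\[
|\Phi(A)|\le\frac{4cLr^2}{N-1}+2^{1-N}.
\]
Since $c$, $L$ and $r$ do not depend on $N$, this is less than $\eps$ if $N$ is large.
\end{proof}

We restate the linear case geometrically. By a \emph{path of punctured lines} we mean a family of lines $\ell_t=\{y=a(t)x-b(t)\}$ and points $p_t\in\ell_t$, $t\in[0,1]$, with $a(t)$, $b(t)$ and $p_t$ continuous in $t$. Its \emph{trace} is the $\sigma$-compact set $T=\bigcup_t(\ell_t\sm\{p_t\})$.

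\begin{corollary}\label{c:lines}
Let $\ell_0,\ell_1$ be non-vertical lines and $\eps>0$.
\begin{enumerate}[(a)]
\item For every $X>0$, some path of punctured lines from $\ell_0$ to $\ell_1$ has trace $T$ with $|T\cap([-X,X]\times\R)|<\eps$.
\item For every finite, absolutely continuous Borel measure $\mu$ on $\R^2$, some path of punctured lines from $\ell_0$ to $\ell_1$ has trace $T$ with $\mu(T)<\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Proposition~\ref{p:main} with $r=\arctan X$, write $z(t)=a(t)+ib(t)$, and let $p_t$ be the point of $\ell_t$ with abscissa $\tan\theta(t)$. The set in question is then $\Phi(A)$.

For (b), choose $X$ so that the complement of $[-X,X]\times\R$ has $\mu$-measure less than $\eps/2$. Choose $\delta>0$ so that Borel sets of area less than $\delta$ have $\mu$-measure less than $\eps/2$. Apply (a) with $\delta$ in place of $\eps$.
\end{proof}

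\section{Proofs of the main results}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:circle}]
Choose the unit of length and the coordinates so that the two given positions of the circle have radius $1$ and their centers $\zeta_0,\zeta_1$ lie on a vertical line. We may take as our reference copy the set $W=\{x\in\C : |x|=1,\ x\ne\pm i\}$. With $z$ and $\theta$ from the circular case of Proposition~\ref{p:main}, define
\[
P(t)(x)=z(t)+e^{i\theta(t)}x.
\]
Every point of $P(t)(W)$ has the form $z(t)\pm ie^{is}$ with $s\in J$ and $s\ne\theta(t)$. Hence $|P[W]|\le|\Phi(A)|<\eps$. The isometries $P(0)$ and $P(1)$ differ from the prescribed ones by rotations about $\zeta_0$ and $\zeta_1$, so a slide at each end completes the motion.
\end{proof}

For the segment we push a punctured line across $S$. Since the trace is small, most points of $S$ must be met by the puncture.

\begin{proof}[Proof of Theorem~\ref{t:bird}]
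Let $d$ be the length of $E$. Choose $R>d$ with $S\su[-R,R]^2$, and put $X=R+1+d$. Corollary~\ref{c:lines}(a) gives a path of punctured lines $(\ell_t,p_t)$ from the line $y=-R$ to the line $y=R$ such that
\[
Z=T\cap([-X,X]\times\R)
\]
has area less than $\eps$. Let $f(t)$ be the abscissa of $p_t$. Divide $[0,1]$ into finitely many closed intervals on each of which $f$ oscillates by less than $1$. Call such an interval \emph{near} if $|f(t)|\le R$ for some $t$ in it, and \emph{far} otherwise.

Orient $E$, and at time $t$ place it on $\ell_t$, pointing to the right, as follows. During a near interval keep $q$ at $p_t$. There $|f|\le R+1$, so the segment stays in $[-X,X]\times\R$, and $E\sm\{q\}$ stays in $Z$. During a far interval keep $q$ on the $y$-axis. There $|f|>R>d$, so the segment misses $p_t$ and stays in $Z$. Between consecutive intervals insert a slide along the current line. The result is a motion $P$ for which $P[E\sm\{q\}]$ is covered by $Z$ and finitely many lines. Hence $|P[E\sm\{q\}]|<\eps$.

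By the intermediate value theorem, every point of $S$ lies on some $\ell_t$. If the point is not in $Z$, it must be $p_t$. Then $|f(t)|\le R$, so $t$ lies in a near interval and $q$ visits the point. Therefore $S\sm P[\{q\}]\su Z$, and this set too has area less than $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:line}]
Let $\mu$ be the measure and $\rho_0,\rho_1$ the prescribed isometries, and orient $\ell$. Passing through an intermediate position if necessary, we may assume that $\rho_0(\ell)$ and $\rho_1(\ell)$ do not point in opposite directions. Choose coordinates in which both directions have positive first component, and join the two lines by Corollary~\ref{c:lines}(b). Let $P(t)$ be the orientation-preserving isometry that takes $p$ to $p_t$ and $\ell$ to $\ell_t$, oriented to the right. Then $P$ is a motion and $\mu(P[\ell\sm\{p\}])=\mu(T)<\eps$. Lines are $\mu$-null, so it remains only to add a slide at each end.
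\end{proof}

The arguments for the sphere are those of \cite{Cu} and \cite{JKKMS}.

\begin{proof}[Proof of Corollary~\ref{c:sphere}]
We work on the unit sphere. Let $n$ be a pole of $E$, and let $W\su E$.

Suppose that $W$ omits $p$ and $-p$ for some $p\in E$, and let rotations $\rho_0,\rho_1$ be given. As before, we may assume that $\rho_0(n)\ne-\rho_1(n)$, and choose coordinates in which both vectors have positive second component. The central projection $\Pi(x,y,u)=(x/u,y/u)$ is defined off the equator $\{u=0\}$, and its fibers are the antipodal pairs. It pushes surface area forward to a finite, absolutely continuous measure $\mu$ on $\R^2$. It maps the great circle orthogonal to $(-a,1,b)$ to the line $y=ax-b$.

In particular $\rho_0(E)$ and $\rho_1(E)$ project to non-vertical lines. Join these by Corollary~\ref{c:lines}(b). Let $P(t)$ be the rotation that takes $n$ and $p$ to the unit vectors in the orthogonal directions $(-a(t),1,b(t))$ and $(p_t,1)$. Then $P$ is a motion, and $P[W]$ is covered by $\Pi^{-1}(T)$ and the equator. So $|P[W]|\le\mu(T)<\eps$. Since $P(0)(n)=\rho_0(n)$ and $P(1)(n)=\rho_1(n)$, a slide at each end completes the motion.

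Now suppose that $W$ omits no antipodal pair, so that $W\cup(-W)=E$. Let $P$ be any motion from the identity to a rotation that reverses $n$. For each point $v$ of the sphere, $\langle v,P(t)(n)\rangle$ has opposite values at the two ends of the motion, so it vanishes for some $t$. Thus $P[W]\cup(-P[W])=P[E]$ is the whole sphere, and $|P[W]|\ge2\pi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Be}
A.~S.~Besicovitch, On Kakeya's problem and a similar one,
\emph{Math. Z.} \textbf{27} (1928), 312--320.

\bibitem{CC}
A.~Chang and M.~Cs\"ornyei, The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets,
\emph{Proc. London Math. Soc.} \textbf{118} (2019), 1084--1114.

\bibitem{CHL}
M.~Cs\"ornyei, K.~H\'era and M.~Laczkovich, Closed sets with the Kakeya property,
\emph{Mathematika} \textbf{63} (2017), 184--195.

\bibitem{Cu}
F.~Cunningham, Three Kakeya problems,
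\emph{Amer. Math. Monthly} \textbf{81} (1974), 582--592.

\bibitem{Da}
R.~O.~Davies, On accessibility of plane sets and differentiation of functions of two real variables,
\emph{Proc. Cambridge Philos. Soc.} \textbf{48} (1952), 215--232.

\bibitem{Fa}
K.~J.~Falconer, Sets with prescribed projections and Nikodym sets,
\emph{Proc. London Math. Soc.} \textbf{53} (1986), 48--64.

\bibitem{HL}
K.~H\'era and M.~Laczkovich, The Kakeya problem for circular arcs,
\emph{Acta Math. Hungar.} \textbf{150} (2016), 479--511.

\bibitem{JKKMS}
B.~Joseph, T.~Keleti, M.~K\"ok\'enyesi, A.~M\'ath\'e and A.~Schmidt,
Continuous Kakeya type problems with special points that sweep much more area than the rest,
arXiv:2611.21316 (2026).

\bibitem{Ta}
M.~Talagrand, Sur la mesure de la projection d'un compact et certaines familles de cercles,
\emph{Bull. Sci. Math.} \textbf{104} (1980), 225--231.

\end{thebibliography}

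\end{document}
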